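\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\U}{{\boldsymbol\Upsilon}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\m}{\mathsf m}
\newcommand{\sd}{\mathsf d}
\newcommand{\hk}{\mathsf h}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\BE}{\mathsf{BE}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\EVI}{\mathsf{EVI}}
\newcommand{\TLDS}{\textsc{tlds}}
\renewcommand{\paragraph}[1]{\medskip\emph{#1}.\quad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
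\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Curvature of configuration spaces]{Curvature Bounds on Configuration Spaces:\\ Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Dello Schiavo and Suzuki on the configuration space $\U$ over a singular space $X$, endowed with a mixed Poisson measure.
Firstly, the weak Bakry--\'Emery gradient estimate holds on $\U$ if and only if it holds on $X$. We deduce this from the Schur product theorem, using neither a heat kernel nor a Feller property.
Secondly, the Evolution Variational Inequality holds on $\U$ over every $\RCD(K,\infty)$ space. We obtain it by combining two inequalities that tensorize: the logarithmic Harnack inequality and the Davies--Gaffney estimate.
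\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two forms of Ricci-curvature lower bound pass from a non-smooth space to its configuration space: the Bakry--\'Emery gradient estimate and the Evolution Variational Inequality. These are the two main results of L.~Dello Schiavo and K.~Suzuki in~\cite{DS22}. We give a short proof of each, under weaker assumptions and without using any result of~\cite{DS22}.

Let $(X,\m,\Gamma)$ be a \emph{topological local diffusion space} (\TLDS), with core $\D$, Dirichlet form $(\E,\F)$ and semigroup $T_t$. The few properties of a \TLDS\ that we need are listed in~\S\ref{ss:Base}.

\paragraph{Configuration spaces}
We write $\U$ for the set of locally finite sums $\gamma=\sum_i\delta_{x_i}$ of Dirac masses on $X$, and set $f^\star(\gamma)\coloneqq\sum_i f(x_i)$.

\paragraph{Mixed Poisson measures}
Let $\pi_{s\m}$ be the Poisson measure on $\U$ with intensity $s\m$. Our reference measure is
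\[
\mu\coloneqq\int\pi_{s\m}\diff\lambda(s),
\]
where $\lambda$ is a probability measure on $(0,\infty)$. The choice $\lambda=\delta_1$ gives the Poisson case.

\paragraph{Dirichlet form on $\U$}
A \emph{cylinder function} is a function $u=F(\mathbf f^\star)=F(f_1^\star,\dots,f_k^\star)$ with $F\in C_b^\infty(\R^k)$ and $f_1,\dots,f_k\in\D$. Its square field is
\begin{equation}\label{eq:Lift}
\Gamma^\U(u)\coloneqq\sum_{i,j=1}^k\partial_iF(\mathbf f^\star)\,\partial_jF(\mathbf f^\star)\,\Gamma(f_i,f_j)^\star .
\end{equation}
The closure of $u\mapsto\int\Gamma^\U(u)\diff\mu$ is denoted by $(\E^\U,\F^\U)$, and its semigroup by $T^\U_t$.

\subsection{Bakry--\'Emery curvature bounds}
For $c\ge1$ and $K\in\R$, the condition $\BE_c(K,\infty)$ on $X$ reads
\[
\Gamma(T_tf)\le c\,e^{-2Kt}\,T_t\Gamma(f),\qquad f\in\F,\quad t>0 .
\]
On $\U$ it is the same inequality for $\Gamma^\U$, $T^\U_t$ and $\F^\U$.

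\begin{Thm}[see Thm.~\ref{t:BE}]\label{T:BE}
Let $X$ be a stochastically complete \TLDS, $c\ge1$ and $K\in\R$. Then,
\[
X\text{ satisfies }\BE_c(K,\infty)\qquad\iff\qquad(\U,\Gamma^\U,\mu)\text{ satisfies }\BE_c(K,\infty).
\]
\end{Thm}

\paragraph{Overview}
The forward implication over manifolds, with $c=1$, is due to M.~Erbar and M.~Huesmann~\cite{EH15}. The general statement is~\cite[Thm.~1]{DS22}, where the semigroup is also assumed to have Feller properties. Following~\cite{KLR03}, both works identify $T^\U_t$ with a product kernel on $X^{\times\infty}$. They then label the particles and transfer the square field to $X^{\times\infty}$, in order to argue one coordinate at a time.

We need none of these steps. We compute both sides of the estimate on linear combinations of the product functions $\gamma\mapsto\prod_{x\in\gamma}\phi(x)$. Each side is a sum of entrywise products of positive semidefinite matrices, and the Schur product theorem compares the two. The whole proof is in \S\S\ref{s:Product}--\ref{s:BE}.

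\subsection{Riemannian curvature-dimension condition}
Now let $(X,\sd,\m)$ be an $\RCD(K,\infty)$ space. Let $W$ be the extended $L^2$-Wasserstein distance built on the $L^2$-transportation distance $\sd_\U$, and let $\Ent$ be the entropy relative to $\mu$. For a probability measure $\sigma$ on $\U$, let $\sigma_t$ be the law at time $t$ of independent Brownian particles started from $\sigma$. Set $I_{2K}(t)\coloneqq\int_0^te^{2Kr}\diff r$.

\begin{Thm}[see \S\ref{ss:EVI}]\label{T:EVI}
Let $X$ be an $\RCD(K,\infty)$ space, and let $\sigma,\nu$ be probability measures on $\U$ with $\Ent(\nu)<\infty$ and $W(\sigma,\nu)<\infty$. Then, for every $t>0$, $\sigma_t$ is a probability measure on $\U$ and
\begin{equation}\label{eq:Main}
\frac{W(\sigma_t,\nu)^2}{2t}+\Ent(\sigma_t)\le\frac{W(\sigma,\nu)^2}{2I_{2K}(t)}+\Ent(\nu).
\end{equation}
Moreover, $(\sigma_t)_{t>0}$ is an $\EVI_K$ gradient flow of $\Ent$ starting from $\sigma$.
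\end{Thm}

\paragraph{Overview}
The last assertion is~\cite[Thm.~5.10]{EH15} over manifolds, and~\cite[Thm.~2]{DS22} over $\RCD^*(K,N)$ spaces, which form a subclass of the $\RCD(K,\infty)$ spaces. Those proofs, like the one for interacting particles in~\cite{Suz25}, adapt the action estimates of~\cite{AGS15} along regularized curves of measures. The proof in~\cite{DS22} also needs the identification of $\E^\U$ with the Cheeger energy of~$\U$.

We use neither, nor do we use Theorem~\ref{T:BE}. Inequality~\eqref{eq:Main} follows in a few lines from the logarithmic Harnack inequality and a Davies--Gaffney estimate, and both of these lift from one particle to $\U$. The closest argument we know is in~\cite[\S1]{BGL15}, where the logarithmic Harnack inequality and duality yield an entropy-cost inequality, which lacks the term $W(\sigma_t,\nu)^2$. Here the Davies--Gaffney estimate supplies that term. We are not aware of an earlier use of this combination.

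\section{Background}

\subsection{Base spaces}\label{ss:Base}
Of the definition of a \TLDS\ in~\cite{DS21,DS22} we retain only the following.
\begin{enumerate}[$(a)$]
\item $(X,\Sigma,\m)$ is a measure space, exhausted by sets $E_n\uparrow X$ of finite measure. A measure is \emph{locally finite} if it is finite on each $E_n$.
\item $\D$ is an algebra of bounded functions, each vanishing outside some $E_n$, and $\Gamma\colon\D\times\D\to L^1(\m)$ is bilinear, symmetric and non-negative.
\item If $f,g\in\D$ and $\beta\in C_b^\infty(\R)$ with $\beta(0)=0$, then $\beta(f)\in\D$ and $\Gamma(\beta(f),g)=\beta'(f)\Gamma(f,g)$.
\item The form $\E(f,g)\coloneqq\int\Gamma(f,g)\diff\m$ is densely defined and closable in $L^2(\m)$, and its closure $(\E,\F)$ is a Dirichlet form.
\end{enumerate}
As usual, $\Gamma$ extends to a continuous map $\F\times\F\to L^1(\m)$, the chain rule extends to~$\F$, and $f\mapsto\beta(f)$ is continuous on $\F$; see~\cite[Ch.~I]{BH91}. We write $\m(f)\coloneqq\int f\diff\m$. \emph{Stochastic completeness} means $T_t\one=\one$ or, equivalently, $\m(T_tf)=\m(f)$ for $f\in L^1(\m)$. It is assumed throughout.

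\subsection{Configuration spaces}
The form $\E^\U$ is well-defined, densely defined and closable on cylinder functions~\cite{MR00,DS21}. As in~\cite{DS22}, this construction is presupposed by the statement of Theorem~\ref{T:BE}. Again, $\Gamma^\U$ extends to a continuous map $\F^\U\times\F^\U\to L^1(\mu)$.

Whenever $\E^\U$ is considered, we take $\bar s\coloneqq\int s\diff\lambda(s)$ to be finite. This is no restriction. Indeed, $\Gamma^\U(\sin f^\star)+\Gamma^\U(\cos f^\star)=\Gamma(f)^\star$ has integral $\bar s\,\E(f)$, so that, unless $\E\equiv0$, the form is finite on cylinder functions only if $\bar s<\infty$. The function $\Lambda(a)\coloneqq\int e^{-sa}\diff\lambda(s)$ is then $C^1$ on $[0,\infty)$, with $-\bar s\le\Lambda'<0$.

For $0\le\phi\le1$ with $1-\phi\in L^1(\m)$, and for $h\in L^1(\m)$, set
\[
\Pi\phi\,(\gamma)\coloneqq\prod_{x\in\gamma}\phi(x),\qquad
\Pi[\phi;h](\gamma)\coloneqq\sum_{x\in\gamma}h(x)\prod_{y\in\gamma-\delta_x}\phi(y).
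\]
Since $\mu$-a.e.\ configuration avoids any given $\m$-null set, these are well-defined $\mu$-classes. Clearly,
\[
\Pi\phi\,\Pi\psi=\Pi(\phi\psi),\qquad \Pi[\phi;h]\,\Pi\psi=\Pi[\phi\psi;h\psi],\qquad \Pi[\one;h]=h^\star .
\]
The Laplace functional and the Mecke identity of $\pi_{s\m}$ \cite[Thms.~3.9,~4.1]{LP18}, integrated in~$s$, give
\begin{equation}\label{eq:Moments}
\int\Pi\phi\diff\mu=\Lambda\big(\m(1-\phi)\big),\qquad
\int\Pi[\phi;h]\diff\mu=-\Lambda'\big(\m(1-\phi)\big)\,\m(h).
\end{equation}
In particular, $h\mapsto h^\star$ is bounded from $L^1(\m)$ to $L^1(\mu)$.

\section{Product functions and semigroup representation}\label{s:Product}

Let $\Phi$ be the set of functions $e^{-f}$ with $f\in\F\cap L^1(\m)$ bounded and non-negative. By the chain rule, $\phi\in\Phi$ if and only if $1-\phi\in\F\cap L^1(\m)$ and $\delta\le\phi\le1$ for some $\delta>0$. Hence $\Phi$ is stable under products and under $T_t$. We put $\Gamma(\phi,\psi)\coloneqq\Gamma(1-\phi,1-\psi)$ and
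\[
\cP\coloneqq\operatorname{span}\{\Pi\phi:\phi\in\Phi\}.
\]

\begin{prop}[Semigroup representation]\label{p:Semigroup}
For $\phi\in\Phi$, $h\in L^1(\m)$ and $t>0$,
\[
T^\U_t\,\Pi\phi=\Pi(T_t\phi),\qquad T^\U_t\,\Pi[\phi;h]=\Pi[T_t\phi;T_th].
\]
\end{prop}

\begin{rem}[Comparison with~\cite{AKR98,DS22}]
For Poisson measures the first identity is known; see~\cite{Sur84}, \cite[Prop.~4.1]{AKR98} and~\cite[Thm.~3.1]{DS22}. The proof below does not compute the generator, and it treats mixed Poisson measures with no direct-integral decomposition. In the next lemma, \ref{i:Ext} is a version of~\cite[Prop.~4.6]{MR00}, and~\ref{i:Gamma} is an instance of the lent particle formula~\cite{Bou08}.
\end{rem}

\begin{lem}[A core]\label{l:Core}\leavevmode
\begin{enumerate}[$(i)$]
\item\label{i:Ext} If $f_1,\dots,f_k\in\F\cap L^1(\m)$ and $F\in C_b^\infty(\R^k)$, then $u=F(\mathbf f^\star)\in\F^\U$ and~\eqref{eq:Lift} holds.
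\item\label{i:Gamma} $\cP\subset\F^\U$, and $\Gamma^\U(\Pi\phi,\Pi\psi)=\Pi[\phi\psi;\Gamma(\phi,\psi)]$ for $\phi,\psi\in\Phi$.
\item\label{i:Dense} $\cP$ is dense in $\F^\U$, hence in $L^2(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{i:Ext} We first check that every $f\in\F\cap L^1(\m)$ is a limit of elements of $\D$, simultaneously in $\F$ and in $L^1(\m)$. Take $\beta_\eps\in C_b^\infty(\R)$ vanishing near $0$, with $0\le\beta_\eps'\le1$ and $\beta_\eps'\to1$ on $\R\setminus\{0\}$. By dominated convergence and the chain rule, $\beta_\eps(f)$ tends to $f$ in $L^1\cap L^2$ and is $\E$-Cauchy, so it tends to $f$ in $\F$. For fixed $\eps$, let $\D\ni f_n\to f$ in $\F$. Then $\D\ni\beta_\eps(f_n)\to\beta_\eps(f)$ in $\F$, and also in $L^1$, because $|\beta_\eps(a)-\beta_\eps(b)|\le C_\eps(|a|+|b|)|a-b|$.

Approximate each $f_i$ in this way by $f_{i,n}\in\D$, and set $u_n\coloneqq F(\mathbf f_n^\star)$. As $n,l\to\infty$, we have $f_{i,n}^\star\to f_i^\star$ and $\Gamma(f_{i,n},f_{j,l})^\star\to\Gamma(f_i,f_j)^\star$ in $L^1(\mu)$. Thus $u_n\to u$ in $L^2(\mu)$, and $\Gamma^\U(u_n,u_l)$ tends in $L^1(\mu)$ to the right-hand side of~\eqref{eq:Lift}. In particular $(u_n)$ is $\E^\U$-Cauchy, and the claim follows.

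\ref{i:Gamma} For $\phi=e^{-f}$ and $\psi=e^{-g}$, apply~\ref{i:Ext} to $\Pi\phi=e^{-f^\star}$ and $\Pi\psi=e^{-g^\star}$. This is allowed because only the values of $F$ on $[0,\infty)^k$ matter when the $f_i$ are non-negative. We get $\Gamma^\U(\Pi\phi,\Pi\psi)=\Pi(\phi\psi)\,\Gamma(f,g)^\star$, and $\Gamma(\phi,\psi)=\phi\psi\,\Gamma(f,g)$.

\ref{i:Dense} Splitting the $f_i$ into positive and negative parts, write a given cylinder function as $G(\mathbf g^\star)$, with $G\in C^\infty_b(\R^l)$ and $e^{-g_1},\dots,e^{-g_l}\in\Phi$. By~\ref{i:Ext} and dominated convergence, $G_n(\mathbf g^\star)\to G(\mathbf g^\star)$ in $\F^\U$ whenever $(G_n,\nabla G_n)\to(G,\nabla G)$ pointwise and boundedly on $[0,\infty)^l$. We may therefore assume that $G$ has compact support. Then $y\mapsto G(-\log y_1,\dots,-\log y_l)$, extended by zero, is smooth on $[0,1]^l$, so it is a $C^1$-limit of polynomials $p_n$. Take $G_n(r)\coloneqq p_n(e^{-r_1},\dots,e^{-r_l})$, for which $G_n(\mathbf g^\star)\in\cP$.
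\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:Semigroup}]
Let $\phi=1-f$ and $\psi=1-g$ be in $\Phi$, and put $u_t\coloneqq\Pi(T_t\phi)$. By stochastic completeness,
\[
a(t)\coloneqq\m(1-\psi\,T_t\phi)=\m(f)+\m(g)-\m(g\,T_tf).
\]
This is symmetric in $\phi$ and $\psi$, and $a'(t)=\E(T_tf,g)$. By~\eqref{eq:Moments} and Lemma~\ref{l:Core}\ref{i:Gamma},
\[
\frac{\diff}{\diff t}\int u_t\,\Pi\psi\diff\mu=\Lambda'(a(t))\,\E(T_tf,g)=-\E^\U(u_t,\Pi\psi).
\]
Since $\E^\U(u_t)\le\bar s\,\E(f)$ for all $t$, Lemma~\ref{l:Core}\ref{i:Dense} gives
\[
\int(u_t-u_0)\,v\diff\mu=-\int_0^t\E^\U(u_r,v)\diff r,\qquad v\in\F^\U .
\]
Projected on a bounded spectral subspace of the generator, this is a linear ODE with bounded coefficient, whose solution is unique. Hence $u_t=T^\U_tu_0$, which is the first identity.

By the symmetry of the two semigroups, the first identity and~\eqref{eq:Moments},
\begin{align*}
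\int T_t^\U\Pi[\phi;h]\;\Pi\psi\diff\mu
&=\int\Pi[\phi;h]\;\Pi(T_t\psi)\diff\mu=-\Lambda'(a(t))\,\m(h\,T_t\psi)\\
&=-\Lambda'(a(t))\,\m(\psi\,T_th)=\int\Pi[T_t\phi;T_th]\;\Pi\psi\diff\mu .
\end{align*}
Now $\cP$ is a unital algebra of bounded functions, dense in $L^2(\mu)$. By the monotone class theorem it separates the elements of $L^1(\mu)$, and the second identity follows.
\end{proof}

\section{Bakry--\'Emery curvature condition}\label{s:BE}

Theorem~\ref{T:BE} is the case $C=c\,e^{-2Kt}$ of a statement at fixed time.

\begin{thm}[Bakry--\'Emery]\label{t:BE}
For fixed $t>0$ and $C\ge0$, the following are equivalent:
\begin{enumerate}[$(a)$]
\item\label{i:X} $\Gamma(T_tf)\le C\,T_t\Gamma(f)$ $\m$-a.e., for every $f\in\F$;
\item\label{i:U} $\Gamma^\U(T^\U_tu)\le C\,T^\U_t\Gamma^\U(u)$ $\mu$-a.e., for every $u\in\F^\U$.
\end{enumerate}
\end{thm}

We order symmetric matrices as quadratic forms, and write $\odot$ for the entrywise product. Schur's theorem states that $A\odot G\ge0$ if $A,G\ge0$. Since $A'\odot G'-A\odot G=(A'-A)\odot G'+A\odot(G'-G)$, it follows that
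\begin{equation}\label{eq:Schur}
0\le A\le A',\quad 0\le G\le G'\qquad\Longrightarrow\qquad 0\le A\odot G\le A'\odot G' .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:BE}]
Both sides of~\ref{i:X} are continuous from $\F$ to $L^1(\m)$, and both sides of~\ref{i:U} are continuous from $\F^\U$ to $L^1(\mu)$. So it suffices to prove~\ref{i:X} on $\D$ and~\ref{i:U} on $\cP$. For $u=\sum_{i=1}^na_i\,\Pi\phi_i\in\cP$, Lemma~\ref{l:Core}\ref{i:Gamma} and Proposition~\ref{p:Semigroup} give
\begin{equation}\label{eq:TwoSides}
\begin{aligned}
\Gamma^\U(T^\U_tu)&=\sum_{i,j}a_ia_j\,\Pi\big[T_t\phi_i\,T_t\phi_j\,;\,\Gamma(T_t\phi_i,T_t\phi_j)\big],\\
T^\U_t\Gamma^\U(u)&=\sum_{i,j}a_ia_j\,\Pi\big[T_t(\phi_i\phi_j)\,;\,T_t\Gamma(\phi_i,\phi_j)\big].
\end{aligned}
\end{equation}

\ref{i:X}$\implies$\ref{i:U}. Consider the matrix-valued functions on $X$ with entries
\begin{align*}
A_{ij}&\coloneqq T_t\phi_i\,T_t\phi_j, & A'_{ij}&\coloneqq T_t(\phi_i\phi_j),\\
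G_{ij}&\coloneqq\Gamma(T_t\phi_i,T_t\phi_j), & G'_{ij}&\coloneqq C\,T_t\Gamma(\phi_i,\phi_j).
\end{align*}
Test them on vectors in $\mathbb Q^n$. Outside one $\m$-null set, Jensen's inequality $(T_tg)^2\le T_t(g^2)$ gives $0\le A\le A'$, and~\ref{i:X} gives $0\le G\le G'$. The entries of $A$ and $A'$ lie in $[0,1]$, so their infinite products converge. Iterating~\eqref{eq:Schur}, we obtain for $\mu$-a.e.\ $\gamma$
\[
\sum_{x\in\gamma}G(x)\odot\bigodot_{y\in\gamma-\delta_x}A(y)\ \le\ \sum_{x\in\gamma}G'(x)\odot\bigodot_{y\in\gamma-\delta_x}A'(y).
\]
Evaluated at the vector $(a_i)_i$, this is~\ref{i:U}, by~\eqref{eq:TwoSides}.

\smallskip
\ref{i:U}$\implies$\ref{i:X}. Let $f\in\D$, and apply~\ref{i:U} to
\[
u\coloneqq\eps^{-1}\big(\Pi(1-\eps f^-)-\Pi(1-\eps f^+)\big)
\]
for small $\eps>0$. In~\eqref{eq:TwoSides} the factor $\eps^{-2}$ cancels against the second arguments of $\Pi[\,\cdot\,;\cdot\,]$, while the first arguments tend to $\one$. By~\eqref{eq:Moments}, $\Pi[\phi;g]\to g^\star$ in $L^1(\mu)$ as $\m(1-\phi)\to0$. Letting $\eps\downarrow0$, we find
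\[
h^\star\ge0\quad\mu\text{-a.e.},\qquad\text{where}\quad h\coloneqq C\,T_t\Gamma(f)-\Gamma(T_tf)\in L^1(\m).
\]
Put $S_n\coloneqq E_n\cap\{h>0\}$. Again by~\eqref{eq:Moments},
\[
0\le\int h^\star\,\Pi(1-\one_{S_n})\diff\mu=-\Lambda'\big(\m(S_n)\big)\int_{X\setminus S_n}h\diff\m .
\]
Divide by $-\Lambda'(\m(S_n))>0$ and let $n\to\infty$. This gives $\int_{\{h\le0\}}h\diff\m\ge0$, that is, $h\ge0$ $\m$-a.e.
\end{proof}

\section{Synthetic Ricci-curvature lower bounds}\label{s:EVI}

\subsection{Preliminaries}
In this section $(X,\sd,\m)$ is an $\RCD(K,\infty)$ space, with $\m$ of full support and finite on bounded sets. We let $E_k=B_k$ be the open ball of radius $k$ around a fixed point, and $\D$ the algebra of Lipschitz functions with bounded support. The measure $\lambda$ is arbitrary.

\paragraph{Base spaces}
We use the following facts from~\cite{AGS14b,AGMR15}.
\begin{enumerate}[$(\mathrm R1)$]
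\item\label{R1} The Cheeger energy is a strongly local Dirichlet form $\E$ as in \S\ref{ss:Base}. For Lipschitz $f$, one has $\Gamma(f)\le|\mathrm Df|^2$, where $|\mathrm Df|$ is the slope.
\item\label{R2} $T_t$ is given by a semigroup of probability kernels $p_t(x,\cdot)$, defined for every $x$. They satisfy $p_t(x,\cdot)\to\delta_x$ weakly as $t\downarrow0$, and $W_2(p_t(x,\cdot),p_t(y,\cdot))\le e^{-Kt}\sd(x,y)$.
\end{enumerate}
We also use the logarithmic Harnack inequality on $X$ \cite[Lem.~4.6]{AGS15}, in its entropic form:
\begin{enumerate}[$(\mathrm R1)$]\setcounter{enumi}{2}
\item\label{R3} the entropy of $p_t(x,\cdot)$ relative to $p_t(y,\cdot)$ is at most $\sd(x,y)^2/4I_{2K}(t)$.
\end{enumerate}

\paragraph{Distance and entropy}
The space $\U$ is Polish in the vague topology~\cite[Ch.~4]{Kal17}. We set
\[
\sd_\U(\gamma,\eta)^2\coloneqq\inf\Big\{\sum_i\sd(x_i,y_i)^2:\ \gamma=\sum_i\delta_{x_i},\ \eta=\sum_i\delta_{y_i}\Big\}\in[0,\infty].
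\]
This agrees with the infimum over all couplings of $\gamma$ and $\eta$, and it is vaguely lower semicontinuous; see~\cite[Lem.~4.1]{RS99} and~\cite[\S4]{DS21}. For the semicontinuity, note that matchings of bounded cost between vaguely convergent sequences have vague limit points in $X\times X$. These have the correct marginals, because the matched distances are uniformly bounded.

Optimal couplings for $W$ therefore exist. Kantorovich duality~\cite[Thm.~5.10]{Vil09} and the variational formula for the entropy read
\begin{equation}\label{eq:Dual}
\begin{aligned}
\frac{W(\sigma,\nu)^2}{2t}&=\sup_{(\xi,\zeta)}\Big(\int\zeta\diff\nu-\int\xi\diff\sigma\Big),\\
\Ent(\sigma)&=\sup_{w\in C_b(\U)}\Big(\int w\diff\sigma-\log\int e^w\diff\mu\Big).
\end{aligned}
\end{equation}
The first supremum runs over \emph{$t$-admissible} pairs, meaning that $\xi,\zeta\in C_b(\U)$ and
\[
\zeta(\eta)-\xi(\gamma)\le\frac{\sd_\U(\gamma,\eta)^2}{2t},\qquad\gamma,\eta\in\U .
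\]
The second supremum is unchanged if $w$ runs over bounded Borel functions. Both $W$ and $\Ent$ are non-negative and weakly lower semicontinuous.

\begin{defs}[{$\EVI_K$ gradient flow, as in~\cite[Dfn.~3.2]{AES16} and~\cite[\S5]{DS22}}]\label{d:EVI}
A curve $(\sigma_t)_{t>0}$ in $\{\Ent<\infty\}$ is an \emph{$\EVI_K$ gradient flow starting from $\sigma$} if:
\begin{enumerate}[$(a)$]
\item\label{i:AC} it is of class $\mathrm{AC}^2_{\mathrm{loc}}$ for $W$, and $t\mapsto\Ent(\sigma_t)$ is lower semicontinuous;
\item\label{i:EVI} for every $t>0$ and every $\nu$ with $\Ent(\nu)<\infty$ and $W(\sigma_t,\nu)<\infty$,
\[
\frac{\diff^+}{\diff t}\,\frac{W(\sigma_t,\nu)^2}{2}+\frac K2\,W(\sigma_t,\nu)^2\le\Ent(\nu)-\Ent(\sigma_t);
\]
\item\label{i:Start} as $t\downarrow0$, $\liminf\Ent(\sigma_t)\ge\Ent(\sigma)$, and $W(\sigma_t,\nu)\to W(\sigma,\nu)$ for every $\nu$ in the $W$-closure of $\{\Ent<\infty\}$.
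\end{enumerate}
\end{defs}

\paragraph{Independent particles}
For $\gamma=\sum_i\delta_{x_i}$, let $Y_i\sim p_t(x_i,\cdot)$ be independent. For Borel $\Omega\subset\U$ set
\[
\hk_t(\gamma,\Omega)\coloneqq\mathbf P\Big(\sum_i\delta_{Y_i}\in\Omega\Big),\qquad H_t\theta(\gamma)\coloneqq\int\theta\diff\hk_t(\gamma,\cdot),\qquad\sigma_t\coloneqq\int\hk_t(\gamma,\cdot)\diff\sigma(\gamma).
\]
Call $\gamma$ \emph{$t$-regular} if $\hk_t(\gamma,\U)=1$. For such $\gamma$, independence gives $H_t\Pi\phi(\gamma)=\Pi(T_t\phi)(\gamma)$.

Since $(T_t\one_{B_k})^\star$ is $\pi_{s\m}$-integrable for all $k$ and $s$, the Borel--Cantelli lemma shows that $\pi_{s\m}$-a.e.\ $\gamma$ is $t$-regular. Comparing Laplace functionals, we see that $\hk_t$ preserves each $\pi_{s\m}$. Hence $H_t$ is a contraction on $L^2(\pi_{s\m})$ and on $L^2(\mu)$. When $\bar s<\infty$, it coincides with $T^\U_t$ by Proposition~\ref{p:Semigroup}.

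\begin{rem}[Comparison with~\cite{DS22}]
It is asserted in~\cite[\S4.1]{DS22} that every infinite configuration is $t$-regular. This fails already on $\R$: if $\gamma$ has $\lceil e^{n^3}\rceil$ particles at each positive integer $n$, then almost surely infinitely many $Y_i$ lie in $[0,1]$. The next lemma provides all the regularity we need.
\end{rem}

\subsection{Logarithmic Harnack inequality}
The lifting of this inequality to $\U$ is due to C.-S.~Deng~\cite{Den14}. We include a proof.

\begin{lem}\label{l:LogH}
If $\eta$ is $t$-regular and $\sd_\U(\gamma,\eta)<\infty$, then $\gamma$ is $t$-regular. Furthermore, for every bounded Borel $\theta$ with $\inf\theta>0$,
\[
H_t(\log\theta)(\gamma)\le\log H_t\theta(\eta)+\frac{\sd_\U(\gamma,\eta)^2}{4I_{2K}(t)} .
\]
\end{lem}

\begin{proof}
Enumerate $\gamma$ and $\eta$ so that $\sum_i\sd(x_i,y_i)^2<\infty$. Relative entropy is additive on products. By~\ref{R3}, the entropy of $\bigotimes_ip_t(x_i,\cdot)$ relative to $\bigotimes_ip_t(y_i,\cdot)$ is thus at most $\sum_i\sd(x_i,y_i)^2/4I_{2K}(t)$. In particular the first product is absolutely continuous with respect to the second, so $\gamma$ is $t$-regular. Now apply the variational formula for this entropy to $(z_i)_i\mapsto\log\theta(\sum_i\delta_{z_i})$, and minimize over the enumerations.
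\end{proof}

\subsection{Davies--Gaffney estimate}

\begin{prop}\label{p:DG}
For every $t$-admissible pair $(\xi,\zeta)$ and every bounded Borel $\theta$,
\begin{equation}\label{eq:DG}
\int e^\zeta\,(H_t\theta)^2\diff\mu\le\int e^\xi\,\theta^2\diff\mu .
\end{equation}
\end{prop}

\begin{rem}
No curvature bound enters this estimate. For one particle it is the integrated maximum principle of~\cite{Dav92,Gri94} with a Hopf--Lax weight. Its dual is a lower bound for the entropic transport cost, of the kind given by the Benamou--Brenier formula in~\cite{GLR17}.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{p:DG}]
The inequality is linear in $\mu$, so we may assume $\mu=\pi_{s\m}$. We first prove it when only the particles in a ball move, with reflection at the boundary.

\paragraph{Step 1: reflection in a ball}
Let $\F_k$ consist of those $f\in L^2(\m)$ such that $\chi f\in\F$ for every Lipschitz $\chi$ supported in some $B_r$ with $r<k$, and
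\[
\E_k(f)\coloneqq\int_{B_k}\Gamma(f)\diff\m<\infty ,
\]
where $\Gamma(f)$ is defined on $B_k$ by locality. This is the usual Neumann Dirichlet form. It is closed, because $\Gamma(\chi f)\le2\chi^2\Gamma(f)+2f^2\Gamma(\chi)$. Its semigroup $N^k_t$ is the direct sum of a Markov semigroup on $L^2(B_k)$ preserving constants and of the identity on $L^2(X\setminus B_k)$.

The forms $\E_k$ increase to $\E$. Indeed, if $\sup_k\E_k(f)<\infty$, then $f\in\F$, as one sees by multiplying $f$ by $1$-Lipschitz cut-offs. By the monotone convergence theorem for closed forms~\cite[Thm.~3.1]{Sim78}, $N^k_t\to T_t$ strongly on $L^2(\m)$. If $0\le f\in L^1\cap L^2$, then $N^k_tf$ and $T_tf$ are non-negative and have the same integral. By Scheff\'e's lemma,
\begin{equation}\label{eq:L1}
N^k_tf\to T_tf\quad\text{in }L^1(\m)\quad\text{as }k\to\infty .
\end{equation}

\paragraph{Step 2: one particle}
Write $B=B_k$. For bounded Borel functions $f,g$ on $B$, set
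\[
f_r\coloneqq N^k_rf,\qquad g_r(y)=Q_rg(y)\coloneqq\inf_{x\in B}\Big(g(x)+\frac{\sd(x,y)^2}{2r}\Big).
\]
The function $(r,y)\mapsto g_r(y)$ is Lipschitz on $[\eps,t]\times B$ for each $\eps>0$. For each $y$, it satisfies $\partial_rg_r+\frac12|\mathrm Dg_r|^2\le0$ for all but countably many $r$, by~\cite[Thm.~3.5]{AGS14a}, which holds in any metric space. So $r\mapsto\int_Be^{g_r}f_r^2\diff\m$ is locally Lipschitz on $(0,t]$. By~\ref{R1}, its derivative is a.e.\ equal to
\[
\int_Be^{g_r}\big(f_r^2\,\partial_rg_r-2f_r\Gamma(f_r,g_r)-2\Gamma(f_r)\big)\diff\m
\le\int_Be^{g_r}f_r^2\big(\partial_rg_r+\tfrac12\Gamma(g_r)\big)\diff\m\le0 .
\]
Since $g_r\le g$, and $f_r\to f$ in $L^2$ as $r\downarrow0$, we conclude that
\begin{equation}\label{eq:One}
\int_Be^{Q_tg}\,(N^k_tf)^2\diff\m\le\int_Be^gf^2\diff\m .
\end{equation}

\paragraph{Step 3: finitely many particles}
On $B^n$, with the squared distance $\sum_i\sd(x_i,y_i)^2$, both $Q_t$ and $(N^k_t)^{\otimes n}$ are compositions of $n$ operators, each acting in one variable. Applying~\eqref{eq:One} once in each variable proves~\eqref{eq:One} on $B^n$ for bounded continuous $g$. The intermediate weights are infima of continuous functions, hence Borel.

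Under $\pi_{s\m}$, condition on the restriction $\omega$ of the configuration to $X\setminus B$ and on the number $n$ of particles in $B$. These particles are then independent with law $\m|_B/\m(B)$. Let $H^k_t$ act on them as $(N^k_t)^{\otimes n}$; this defines a contraction on $L^2(\pi_{s\m})$. If $g(x_1,\dots,x_n)\coloneqq\xi(\omega+\sum_i\delta_{x_i})$, then admissibility gives $\zeta(\omega+\sum_i\delta_{y_i})\le Q_tg(y_1,\dots,y_n)$. Integrating over $\omega$ and $n$ yields~\eqref{eq:DG} with $H_t^k$ in place of $H_t$.

\paragraph{Step 4: the limit $k\to\infty$}
For $\phi=1-f\in\Phi$ we have $H^k_t\Pi\phi=\Pi(1-N^k_tf)$. Therefore
\[
|H^k_t\Pi\phi-H_t\Pi\phi|\le1\wedge|N^k_tf-T_tf|^\star\longrightarrow0\quad\text{in }L^2(\pi_{s\m}),
\]
by~\eqref{eq:L1}. The operators are contractions and $\cP$ is dense, so $H^k_t\theta\to H_t\theta$ in $L^2(\pi_{s\m})$. This proves~\eqref{eq:DG}.
\end{proof}

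\subsection{Evolution Variational Inequality}\label{ss:EVI}
Let $\sigma$ and $\nu$ be as in Theorem~\ref{T:EVI}, and let $\kappa$ be an optimal coupling of them. Since $\nu\ll\mu$, Lemma~\ref{l:LogH} applies to $\kappa$-a.e.\ pair $(\gamma,\eta)$. In particular, $\sigma_t$ is a probability measure on $\U$. The Chapman--Kolmogorov equation for each particle then gives $(\sigma_t)_\tau=\sigma_{t+\tau}$.

\begin{proof}[Proof of~\eqref{eq:Main}]
Let $(\xi,\zeta)$ be $t$-admissible, let $w\in C_b(\U)$, and set $\theta\coloneqq e^{(w-\xi)/2}$. Integrating Lemma~\ref{l:LogH} against $\kappa$ and multiplying by $2$,
\[
\int(w-\xi)\diff\sigma_t\le\int\log\big((H_t\theta)^2\big)\diff\nu+\frac{W(\sigma,\nu)^2}{2I_{2K}(t)} .
\]
By the variational formula for $\Ent(\nu)$ and Proposition~\ref{p:DG},
\begin{align*}
\int\Big(\zeta+\log\big((H_t\theta)^2\big)\Big)\diff\nu&\le\Ent(\nu)+\log\int e^\zeta(H_t\theta)^2\diff\mu\\
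&\le\Ent(\nu)+\log\int e^w\diff\mu .
\end{align*}
Adding the two inequalities,
\[
\Big(\int\zeta\diff\nu-\int\xi\diff\sigma_t\Big)+\Big(\int w\diff\sigma_t-\log\int e^w\diff\mu\Big)\le\frac{W(\sigma,\nu)^2}{2I_{2K}(t)}+\Ent(\nu).
\]
By~\eqref{eq:Dual}, the supremum over $(\xi,\zeta)$ and $w$ gives~\eqref{eq:Main}.
\end{proof}

To match Definition~\ref{d:EVI}, we also need continuity at the initial time.

\begin{lem}\label{l:Cont}
As $t\downarrow0$, $\sigma_t\to\sigma$ weakly.
\end{lem}

\begin{proof}
Weak convergence of point processes follows from the convergence of their Laplace functionals~\cite[Thm.~4.11]{Kal17}. So it suffices to show that
\[
\int\Pi(1-T_tf)\diff\sigma\longrightarrow\int\Pi(1-f)\diff\sigma
\]
for continuous $f\colon X\to[0,1]$ with bounded support. Choose a $1$-Lipschitz $\chi\in\D$ with $f\le\chi^2$. Since $T_t(\chi^2)\to\chi^2$ in $L^1(\m)$, every sequence $t_n\downarrow0$ has a subsequence along which $g\coloneqq\sup_nT_{t_n}(\chi^2)\in L^1(\m)$. By the contraction estimate in~\ref{R2},
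\[
T_{t_n}f(x)\le2g(y)+2e^{-2Kt_n}\,\sd(x,y)^2,\qquad x,y\in X .
\]
For $\kappa$-a.e.\ $(\gamma,\eta)$ we have $g^\star(\eta)<\infty$, and we can enumerate $\gamma$ and $\eta$ so that $\sum_i\sd(x_i,y_i)^2<\infty$. Since $T_{t_n}f\to f$ pointwise, dominated convergence for series gives
\[
|\Pi(1-T_{t_n}f)-\Pi(1-f)|(\gamma)\le\sum_i|T_{t_n}f(x_i)-f(x_i)|\longrightarrow0 .
\]
The claim follows by bounded convergence.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:EVI}]
By~\eqref{eq:Main}, $e(t)\coloneqq\Ent(\sigma_t)$ is finite for $t>0$. We check the three conditions of Definition~\ref{d:EVI}.

\ref{i:AC} Inequality~\eqref{eq:Main} for the pair $(\sigma_t,\sigma_t)$ at time $\tau$ reads
\[
W(\sigma_{t+\tau},\sigma_t)^2\le2\tau\big(e(t)-e(t+\tau)\big).
\]
Thus $e$ is non-increasing. By the Cauchy--Schwarz inequality the curve is locally absolutely continuous, and $|\dot\sigma_t|^2\le-2e'(t)$ for a.e.\ $t$. Lemma~\ref{l:Cont}, applied to $\sigma_t$, shows that $e$ is lower semicontinuous from the right. From the left this holds by monotonicity.

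\ref{i:EVI} Inequality~\eqref{eq:Main} for the pair $(\sigma_t,\nu)$ at time $\tau$ reads
\[
\frac{W(\sigma_{t+\tau},\nu)^2-W(\sigma_t,\nu)^2}{2\tau}+\frac12\Big(\frac1\tau-\frac1{I_{2K}(\tau)}\Big)W(\sigma_t,\nu)^2\le\Ent(\nu)-e(t+\tau).
\]
Let $\tau\downarrow0$, using $\tau^{-1}-I_{2K}(\tau)^{-1}\to K$ and the lower semicontinuity of $e$.

\ref{i:Start} Lemma~\ref{l:Cont} and weak lower semicontinuity give $\liminf_{t\downarrow0}e(t)\ge\Ent(\sigma)$ and $\liminf_{t\downarrow0}W(\sigma_t,\nu)\ge W(\sigma,\nu)$ for every $\nu$. If $\Ent(\nu)<\infty$, then~\eqref{eq:Main} and $e\ge0$ give $\limsup_{t\downarrow0}W(\sigma_t,\nu)\le W(\sigma,\nu)$. By the triangle inequality, this extends to the $W$-closure of $\{\Ent<\infty\}$.
\end{proof}

\end{document}
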